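\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\newtheorem*{thma}{Theorem~A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\DDF}{\mathsf{DDF}}

\title{Polish space partition principles via countable boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lambie-Hanson and Zucker proved that certain partition principles for products of perfect Polish spaces, which imply the Halpern-L\"auchli theorem, hold after adding many Cohen reals and fail when the continuum is small. We give a short proof of their theorem which uses no partition theorem beyond the pigeonhole principle and the classical $\Delta$-system lemma. The proof also lowers the number of Cohen reals used in dimension $d$ from $\beth_{d-1}^+$ to the $(d-1)$-st successor of the continuum.
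\end{abstract}

\maketitle

\section{Introduction}

The Halpern-L\"auchli theorem \cite{hl} is a Ramsey theorem for level products of trees. Harrington found a proof of it that uses Cohen forcing (see \cite{tf} or \cite{moore}), and Lambie-Hanson and Zucker \cite{lhz} traced the success of that proof to a property of the Cohen extension itself: there, every coloring of a finite product of perfect Polish spaces, however badly behaved, is constant on a product of topologically large sets. The precise statement is as follows.

\begin{definition}[\cite{lhz}]
Let $1\leq d<\omega$ and let $X_0,\ldots,X_{d-1}$ be perfect Polish spaces, which we always take to be non-empty. A product $\prod_{i<d}Y_i$ is a \emph{somewhere dense grid} if each $Y_i\subseteq X_i$ is dense in some non-empty open subset of $X_i$. For a cardinal $\kappa$, the principle $\PG_d(\kappa)$ asserts that, for all such spaces, every $\gamma\colon\prod_{i<d}X_i\to\kappa$ is constant on a somewhere dense grid. We write $\PG_d$ for the assertion that $\PG_d(r)$ holds for all finite $r$.
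\end{definition}

The principle $\PG_d$ has a weakening $\DDF_d$, originating in \cite{zucker} and recalled in Definition~\ref{Def:DDF}, which still implies the $d$-dimensional Halpern-L\"auchli theorem. Our purpose is to give a short proof of the main theorem of \cite{lhz}.

\begin{thma}[Lambie-Hanson and Zucker]
Let $2\leq d<\omega$.
\begin{enumerate}
\item $\DDF_d$ implies $2^{\aleph_0}\geq\aleph_{d-1}$.
\item $\PG_d(\aleph_0)$ implies $2^{\aleph_0}\geq\aleph_d$.
\item Over any model of $\mathsf{ZFC}$, adding $\beth_{d-1}^+$ or more Cohen reals forces $\PG_d(\aleph_0)$.
\end{enumerate}
\end{thma}

We obtain clause 3 with $(2^{\aleph_0})^{+(d-1)}$, the $(d-1)$-st successor of the ground model continuum, in place of $\beth_{d-1}^+$. This cardinal is at most $\beth_{d-1}^+$, and it is $\aleph_d$ as soon as $\mathsf{CH}$ holds.

Clause 3 is the deepest part of the theorem. Following Harrington, one chooses, for each $d$-tuple of generic reals, a condition deciding its color. One then thins out this array of conditions and builds a grid one point at a time. We keep this outline from \cite{lhz}. There, the thinning is done by Lambie-Hanson's higher-dimensional $\Delta$-system lemma \cite{lh}, an extension of the Erd\H{o}s-Rado theorem whose proof is longer than the application. Our observation is that very little of its conclusion is needed. It is enough to find a product of \emph{countably infinite} sets on which the conditions agree with one another and form an ordinary $\Delta$-system along each \emph{line} parallel to an axis. This weak statement has a one-paragraph inductive step (Lemma~\ref{Lem:box}), and a single density argument then produces the grid.

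For clauses 1 and 2, we use a classical decomposition of $X^n$ in the style of Kuratowski \cite{kuratowski} and Sikorski \cite{sikorski}, of which the colorings in \cite[\S4]{lhz} are a variant. Counting the points of a finite box replaces the Ramsey-theoretic analysis of those colorings. The idea of spending one more coordinate to pass from $\aleph_0$ colors to two is taken from \cite{lhz}; on Cantor space it reduces to reading off one digit.

The paper is organized as follows. Section~\ref{Sec:prelim} fixes notation and states the two textbook facts that we use. Clauses 1 and 2 are proved in Section~\ref{Sec:failure}, and clause 3 in Section~\ref{Sec:forcing}. Section~\ref{Sec:sharp}, which is not needed for Theorem~A, shows that the bound in clause 1 is optimal.

\medskip

The earlier argument closest to ours is due to Stefanovi\'c \cite{stefanovic2}, who, continuing \cite{stefanovic1}, gave a second proof of the consistency of $\PG_d(\aleph_0)$ and allowed uncountably many colors. He too applies the classical $\Delta$-system lemma by induction on the dimension, a device also found in expositions of Harrington's proof (cf.\ \cite{tf}, \cite{moore}). His products have large sides and carry a chain of roots that depends on the order of the coordinates. The thinning is repeated for $d$ different orders, and at least $\beth_\omega$ Cohen reals are used. What is new here is to carry a property that is symmetric in the coordinates through one induction, with all sides countable. The count of countable boxes in that induction is the usual one for polarized partition relations (cf.\ \cite[\S5]{lh}).

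\section{Preliminaries}\label{Sec:prelim}

\subsection{Notation}

A \emph{box} is a product $A=\prod_{i<n}A_i$ of non-empty sets, called its \emph{sides}. The entries of a tuple $a$ are $a_0,a_1,\ldots$, and $a[i/\alpha]$ is the result of replacing $a_i$ by $\alpha$. A \emph{line of $A$ in direction $i$} is a set $\{a[i/\alpha]:\alpha\in A_i\}$ with $a\in A$. For a finite sequence $s$, we let $[s]$ be the set of its infinite extensions in Cantor space ${}^\omega2$ or Baire space ${}^\omega\omega$, according to context.

An indexed family $\langle D_\beta:\beta\in B\rangle$ is a \emph{$\Delta$-system} with \emph{root} $R$ if $D_\beta\cap D_{\beta'}=R$ whenever $\beta\neq\beta'$. We need two cases of the $\Delta$-system lemma \cite[Ch.~II, Theorem 1.6]{kunen}.

\begin{fact}\label{Fact:delta}
Suppose that either $\theta$ is regular and uncountable and the sets $D_\beta$, for $\beta<\theta$, are finite, or $\theta=(\kappa^{\aleph_0})^+$ for an infinite cardinal $\kappa$ and these sets are countable. Then $\langle D_\beta:\beta\in B\rangle$ is a $\Delta$-system for some $B\subseteq\theta$ of size $\theta$.
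\end{fact}

\subsection{Polish spaces and dense-by-dense filters}

The next fact is standard. To verify it, delete the boundaries of the members of a countable base, delete a countable dense subset of what remains, and apply the Alexandrov-Urysohn characterization of Baire space \cite[Theorem 7.7]{kechris}.

\begin{fact}\label{Fact:baire}
Every perfect Polish space has a dense subspace homeomorphic to ${}^\omega\omega$.
\end{fact}

A somewhere dense subset of a dense subspace is somewhere dense in the whole space. Hence it suffices to check $\PG_d(\kappa)$ for colorings of $({}^\omega\omega)^d$.

\begin{definition}[\cite{zucker}, \cite{lhz}]\label{Def:DDF}
Let $U_0,U_1,\ldots$ be non-empty open subsets of perfect Polish spaces. A subset of $U_0$ is \emph{DDF} (a \emph{dense-by-dense filter}) if it is dense in $U_0$. For $n\geq1$ and $Z\subseteq\prod_{i\leq n}U_i$, let $\pi[Z]$ be the projection of $Z$ to the first $n$ coordinates, and let $Z_x:=\{y\in U_n:(x,y)\in Z\}$. Then $Z$ is \emph{DDF} if $\pi[Z]$ is DDF in $\prod_{i<n}U_i$ and every intersection of finitely many of the sets $Z_x$, for $x\in\pi[Z]$, is dense in $U_n$.

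The principle $\DDF_d$ asserts that, whenever a product $\prod_{i<d}X_i$ of perfect Polish spaces is colored with finitely many colors, there are non-empty open sets $U_i\subseteq X_i$ and a monochromatic DDF subset of $\prod_{i<d}U_i$.
\end{definition}

\begin{remark}\label{Rem:boxes}
For every $1\leq m<\omega$, a DDF set $Z$ contains a box whose sides all have size $m$. In dimension one, this holds because dense subsets of $U_0$ are infinite. In higher dimensions, take such a box $A\subseteq\pi[Z]$ by induction, and use $m$ points of the dense set $\bigcap_{x\in A}Z_x$ as the last side.
\end{remark}

\section{Failure under a small continuum}\label{Sec:failure}

Call $T\subseteq X^n$ \emph{thin in direction $i$} if it contains at most one point of each line in direction $i$, and \emph{thin} if it is thin in some direction.

\begin{lemma}\label{Lem:thin}
Suppose that $1\leq n<\omega$ and $|X|<\aleph_n$. Then $X^n$ is a union of countably many thin sets. Consequently, there is $c\colon X^n\to\omega$ that takes at least $m$ values on every finite box whose sides all have size $m$.
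\end{lemma}

\begin{proof}
For $n=1$, use singletons. Assume the first assertion for $n$, and let $|X|<\aleph_{n+1}$. We may suppose that $X$ is an ordinal $\leq\omega_n$. For each $\beta\in X$ we have $|\beta+1|<\aleph_n$, so we can cover $(\beta+1)^n$ by sets $T^\beta_{i,k}$, for $i<n$ and $k<\omega$, with $T^\beta_{i,k}$ thin in direction $i$. Given $x\in X^{n+1}$ and $j\leq n$, let $x^{-j}$ be $x$ with the entry $x_j$ deleted, and set
\[
T_{j,i,k}:=\{x\in X^{n+1}:x^{-j}\in T^{x_j}_{i,k}\}.
\]
These sets cover $X^{n+1}$, as one sees by choosing $j$ with $x_j$ largest. Each is thin, since for $x\in T_{j,i,k}$, entry $i$ of $x^{-j}$ is determined by the other $n$ entries of $x$.

For the second assertion, enumerate the thin sets covering $X^n$, and let $c(x)$ be the index of the first one containing $x$. A box with sides of size $m$ has $m^n$ points and has $m^{n-1}$ lines in each direction. Each color therefore occurs on at most $m^{n-1}$ of its points, and at least $m$ colors occur.
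\end{proof}

\begin{theorem}\label{Thm:failure}
If $1\leq n<\omega$ and $2^{\aleph_0}<\aleph_n$, then both $\PG_n(\aleph_0)$ and $\DDF_{n+1}$ fail.
\end{theorem}

\begin{proof}
Let $X={}^\omega2$, and let $c\colon X^n\to\omega$ be given by Lemma~\ref{Lem:thin}. A somewhere dense grid contains a box with sides of size $2$, so $c$ refutes $\PG_n(\aleph_0)$.

Next, define $\gamma\colon X^n\times X\to2$ by
\[
\gamma(x,y):=y(c(x)).
\]
Let $Z$ be DDF in $\prod_{i\leq n}U_i$, where the $U_i\subseteq X$ are non-empty and open. Fix $s$ with $[s]\subseteq U_n$, and let $m$ be its length. By Remark~\ref{Rem:boxes}, $\pi[Z]$ contains a box with sides of size $m+1$, so $c(x)\geq m$ for some $x\in\pi[Z]$. As $Z_x$ is dense in $[s]$, the digit $y(c(x))$ takes both values as $y$ ranges over $Z_x$. Thus $\gamma$ is not constant on $Z$.
\end{proof}

Taking $n=d-1$ gives clause 1 of Theorem~A, and taking $n=d$ gives clause 2.

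\section{Forcing the grid principle}\label{Sec:forcing}

Set $\theta_1:=\aleph_1$ and $\theta_{n+1}:=(\theta_n^{\aleph_0})^+$. Then $\theta_2=(2^{\aleph_0})^+$, and Hausdorff's formula gives $\theta_n^{\aleph_0}=\theta_n$ for $n\geq2$. Hence
\[
\theta_n=(2^{\aleph_0})^{+(n-1)}\leq\beth_{n-1}^+\qquad(2\leq n<\omega).
\]

Fix an infinite cardinal $\lambda$. We add $\lambda$ Cohen reals using the poset $\bb P$ of finite partial functions from $\lambda$ to ${}^{<\omega}\omega$, where $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q(\xi)\supseteq p(\xi)$ for all $\xi\in\dom(p)$. For $\xi<\lambda$, let $\dot x_\xi$ name the generic element of ${}^\omega\omega$ added at coordinate $\xi$.

\begin{lemma}\label{Lem:box}
Let $1\leq n<\omega$. Suppose that to each $a\in(\theta_n)^n$ we assign a condition $p_a\in\bb P$ and an element $f(a)$ of a fixed countable set. Then there is a box $H\subseteq(\theta_n)^n$ with countably infinite sides such that:
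\begin{enumerate}[label=(\alph*)]
\item $f$ is constant on $H$;
\item for all $a,b\in H$, the functions $p_a$ and $p_b$ agree on $\dom(p_a)\cap\dom(p_b)$;
\item for every line $L$ of $H$, the family $\langle\dom(p_a):a\in L\rangle$ is a $\Delta$-system.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $n$. If $n=1$, take an uncountable set of indices on which the domains form a $\Delta$-system, with finite root $R$. The pair $(f(a),p_a{\restriction}R)$ has countably many possible values. Let $H$ be a countably infinite subset on which it is constant.

Now assume the lemma for $n$, and suppose that $p_{a,\beta}$ and $f(a,\beta)$ are given for all $a\in(\theta_{n+1})^n$ and $\beta<\theta_{n+1}$. For each $\beta$, the induction hypothesis yields a box $K_\beta\subseteq(\theta_n)^n$ with countably infinite sides that satisfies (a)--(c) for $a\mapsto p_{a,\beta}$ and $a\mapsto f(a,\beta)$. Let $j_\beta$ be the constant value in (a). The sets $\bigcup_{a\in K_\beta}\dom(p_{a,\beta})$ are countable, so by Fact~\ref{Fact:delta} they form a $\Delta$-system, with countable root $R$, as $\beta$ ranges over some set $B$ of size $\theta_{n+1}$. The triple
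\[
\bigl(K_\beta,\ j_\beta,\ \langle p_{a,\beta}{\restriction}R:a\in K_\beta\rangle\bigr)
\]
has at most $\theta_n^{\aleph_0}<\theta_{n+1}$ possible values, so it is constant on a countably infinite set $C\subseteq B$. Let $K$ be the common value of $K_\beta$ for $\beta\in C$, and put $H:=K\times C$.

Clause (a) is clear, and (b) and (c) hold within each layer $K\times\{\beta\}$. So let $\beta\neq\beta'$ be in $C$ and let $a,b\in K$. Any $\xi\in\dom(p_{a,\beta})\cap\dom(p_{b,\beta'})$ lies in $R$, whence $p_{b,\beta'}(\xi)=p_{b,\beta}(\xi)=p_{a,\beta}(\xi)$. This proves (b). Likewise, $\dom(p_{a,\beta})\cap\dom(p_{a,\beta'})=\dom(p_{a,\beta}{\restriction}R)$, which depends only on $a$. This proves (c) for lines in the last direction.
\end{proof}

\begin{theorem}\label{Thm:forcing}
If $1\leq d<\omega$ and $\lambda\geq\theta_d$, then $\bb P$ forces $\PG_d(\aleph_0)$.
\end{theorem}

\begin{proof}
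Suppose that $p$ forces $\dot\gamma\colon({}^\omega\omega)^d\to\omega$. By Fact~\ref{Fact:baire}, applied in the extension, it is enough to find a condition below $p$ forcing that $\dot\gamma$ is constant on a somewhere dense grid. For each $a\in(\theta_d)^d$, choose $p_a\leq p$ and $j_a<\omega$ such that $a_0,\ldots,a_{d-1}\in\dom(p_a)$ and
\[
p_a\Vdash\dot\gamma(\dot x_{a_0},\ldots,\dot x_{a_{d-1}})=j_a.
\]
Apply Lemma~\ref{Lem:box} with $f(a):=\langle j_a,p_a(a_0),\ldots,p_a(a_{d-1})\rangle$. Let $H=\prod_{i<d}H_i$ be the resulting box, and let $\langle j,s_0,\ldots,s_{d-1}\rangle$ be the value of $f$ on $H$.

Fix any $a^*\in H$. We show that $p_{a^*}$ is as required. Let $G$ be generic over $V$ with $p_{a^*}\in G$, and call a box $A\subseteq H$ \emph{good} if $p_a\in G$ for all $a\in A$.

\begin{claim}
Suppose that $A$ is a finite good box, $i<d$, and $s_i\subseteq t\in{}^{<\omega}\omega$. Then there is $\alpha\in H_i$ such that $t\subseteq x_\alpha$ and $A$ remains good when $\alpha$ is added to side $i$.
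\end{claim}

\begin{proof}
Being finite, $A$ lies in $V$, and some $r_0\in G$ is below $p_a$ for all $a\in A$. Work in $V$ and let $r\leq r_0$. By genericity, it suffices to find $\alpha\in H_i$ and $r'\leq r$ such that $r'(\alpha)=t$ and $r'\leq p_{a[i/\alpha]}$ for all $a\in A$.

For fixed $a\in A$, clause (c) for the line through $a$ in direction $i$ shows that the sets $\dom(p_{a[i/\alpha]})\setminus\dom(p_a)$, for $\alpha\in H_i$, are pairwise disjoint. Only finitely many of them meet $\dom(r)$. Since $A$ is finite and $H_i$ is infinite, we can pick $\alpha\in H_i\setminus\dom(r)$ such that
\begin{equation}\tag{$*$}
\dom(p_{a[i/\alpha]})\cap\dom(r)\subseteq\dom(p_a)\quad\text{for all }a\in A.
\end{equation}
By (b), $q:=\bigcup_{a\in A}p_{a[i/\alpha]}$ is a condition, and by (a), $q(\alpha)=s_i\subseteq t$. If $\xi\in\dom(q)\cap\dom(r)$, then $(*)$ and (b) give $q(\xi)=p_a(\xi)\subseteq r(\xi)$ for some $a\in A$. So we may let $r'$ equal $r$ on $\dom(r)$, equal $t$ at $\alpha$, and equal $q$ on the rest of $\dom(q)$.
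\end{proof}

In $V[G]$, start from the good box $\{a^*\}$ and apply the claim to each of the countably many pairs $(i,t)$ in turn. The union of the resulting increasing sequence of finite good boxes is a good box $\prod_{i<d}A_i$. Each $Y_i:=\{x_\alpha:\alpha\in A_i\}$ is dense in $[s_i]$, and goodness ensures that $\gamma$ has constant value $j$ on $\prod_{i<d}Y_i$.
\end{proof}

As $\theta_d\leq\beth_{d-1}^+$, this gives clause 3, and Theorem~A is proved.

\begin{remark}
Let $\kappa$ be an infinite cardinal. If the recursion defining the $\theta_n$ starts from $\theta_1:=\kappa^+$, then the same proofs allow $f$ to take $\kappa$ values and show that $\theta_d$ or more Cohen reals force $\PG_d(\kappa)$. This recovers the consistency result of \cite{stefanovic2}.
\end{remark}

\section{Sharpness of the bounds}\label{Sec:sharp}

It is noted in \cite{lhz} that clause 3 makes the bound in clause 2 optimal. We close by showing that it does the same for clause 1. The proof uses a maximal filter of dense sets, a familiar tool in the study of irresolvable spaces (cf.\ \cite{hewitt}).

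\begin{proposition}\label{Prop:stepup}
For $1\leq n<\omega$, $\PG_n(\aleph_0)$ implies $\DDF_{n+1}$.
\end{proposition}

\begin{proof}
Let $\gamma\colon\prod_{i\leq n}X_i\to r$, where $r<\omega$ and the $X_i$ are perfect Polish spaces. Fix a countable base $\mc B$ of non-empty open sets for $X_n$, and a filter $\mc F$ on $X_n$ that is maximal among the filters consisting of dense sets.

Given $x\in\prod_{i<n}X_i$, let $C_{x,j}:=\{y:\gamma(x,y)=j\}$. There are $j<r$ and $U\in\mc B$ such that $C_{x,j}\cap F$ is dense in $U$ for every $F\in\mc F$. Otherwise, we could successively choose $W_0\supseteq\cdots\supseteq W_{r-1}$ in $\mc B$ and $F_j\in\mc F$ with $C_{x,j}\cap F_j\cap W_j=\emptyset$, and the dense set $\bigcap_{j<r}F_j$ would miss $W_{r-1}$. For such $j$ and $U$, the set $C_{x,j}\cup(X_n\setminus U)$ has dense intersection with every member of $\mc F$, and so belongs to $\mc F$ by maximality.

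Color each $x$ by such a pair $(j,U)$. By $\PG_n(\aleph_0)$, a single pair $(j,U)$ works throughout a grid $Y=\prod_{i<n}Y_i$, where each $Y_i$ is a dense subset of a non-empty open set $U_i$. Let $Z:=\{(x,y)\in Y\times U:\gamma(x,y)=j\}$. For $x\in Y$, the section $Z_x$ is the intersection of $U$ with a member of $\mc F$, so finite intersections of these sections are dense in $U$. In particular $\pi[Z]=Y$, which is DDF in $\prod_{i<n}U_i$. Thus $Z$ is a monochromatic DDF subset of $\prod_{i<n}U_i\times U$.
\end{proof}

\begin{corollary}
Assume $\mathsf{CH}$, let $2\leq d<\omega$, and add $\lambda\geq\aleph_1$ Cohen reals. In the extension, $\PG_d(\aleph_0)$ holds if and only if $\lambda\geq\aleph_d$, and $\DDF_d$ holds if and only if $\lambda\geq\aleph_{d-1}$. In particular, $\DDF_d$ is consistent with $2^{\aleph_0}=\aleph_{d-1}$.
\end{corollary}

\begin{proof}
Under $\mathsf{CH}$ we have $\theta_n=\aleph_n$ for $1\leq n<\omega$, and adding $\aleph_n$ Cohen reals makes the continuum $\aleph_n$. Now combine Theorems~\ref{Thm:failure} and~\ref{Thm:forcing} with Proposition~\ref{Prop:stepup}.
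\end{proof}

The principle $\PG_d$ lies between $\PG_d(\aleph_0)$ and $\DDF_d$, and these arguments do not decide which of the two bounds is the right one for it.

\begin{question}
For $2\leq d<\omega$, is $\PG_d$ consistent with $2^{\aleph_0}=\aleph_{d-1}$?
\end{question}

\end{document}
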